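# Packing fraction of weakly poly-disperse discs under infinitesimal gravity: decrease, increase and minimum

Claude

*Autonomous unpublished manuscript*

## Abstract

The packing of nearly equal discs by the infinitesimal gravity (drop-and-roll) protocol is studied rigorously. Odagaki, Okubo, Ogata and Okazaki observed that the packing fraction first decreases with the poly-dispersity $\sigma$ and then passes through a minimum, and they asked whether the decrease can be proved in general. We consider deposition on an arbitrary bottom layer whose spacings are less than $\sqrt3$ diameters. If two bottom discs touch, the packing fraction is shown to decrease at least linearly in $\sigma$. If no two touch, it is shown to increase in deep packings, so the decrease is not a general property of the protocol. For an evenly spaced layer with one contact we prove that a minimum exists and obtain an explicit scaling law around it. This law depends on the size distribution only through its variance.

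## 1 Introduction

A spread of sizes is usually expected to make a packing denser, because small particles fit between large ones. The opposite can happen when the spread is small. Odagaki, Okubo, Ogata and Okazaki [1], following [2], simulated the drop-and-roll protocol of Visscher and Bolsterli [3]. They found that the packing fraction falls, reaches a minimum and rises again as the poly-dispersity grows, and they posed a general proof of the fall as an open problem.

A similar dip has since been found in simulations of compressed discs [4], and it has been predicted for binary spheres from liquid-state theory [5]. A recent excluded-volume model predicts a quadratic increase instead [6]. These works are numerical or approximate, and we know of no proof of either sign for the deposition protocol.

The closest earlier work concerns deposition on a prepared row. Equal discs then form a network of rhombi, whose stability was studied by Jullien and Meakin [7] and by Delyon and Lévy [8]. Head [9] expanded the evenly spaced network to first order in the radii, assuming that no contact is made or broken. He found that the displacements grow diffusively, and estimated that the network survives to a height of order $\sigma^{-2}$. We take this rhombic picture and the linear expansion as our starting point. The linear expansion has zero mean, so the sign of the effect is decided by two things it omits: new lateral contacts, and the second-order terms.

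In this paper we control both. In §2 we define the protocol and prove that the rhombic growth is stable. In §3 we prove the decrease for every admissible bottom layer with a contact, and for a narrow container with a flat base. In §4 we prove the increase for layers without a contact, and then the existence of the minimum. The scope of the results is discussed in §5. In particular, they do not cover a wide flat base.

## 2 Infinitesimal gravity protocol

### 2.1 The model

The container has base $y=0$ and is periodic in $x$ with period $L$. Discs are released one at a time, far above the packing, at independent uniform abscissas. Each descends by falling freely or by rolling on the discs it meets, until it is supported. It is never moved again.

The radii are independent and distributed as
$$\tfrac12+\varepsilon,\qquad \varepsilon=\sigma\xi,\qquad E\xi=0,\quad E\xi^2=1,\quad |\xi|\le K .$$
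The packing fraction $f(\sigma,H)$ is the expected fraction of the slab $0\le y\le H$ that is eventually covered.

Except in §3.2, the bottom layer is prescribed. It consists of $N\ge2$ discs of unit diameter lying on the base, with centre spacings $1\le g_i<\sqrt3$. A spacing equal to $1$ is called a *contact*. An *$\eta$-layer* is one in which all other spacings lie in $[1+\eta,\sqrt3-\eta]$. The positive constants $c,C$ depend only on $\eta$ and $K$. Constants in $O_N(\cdot)$ may also depend on the layer.

### 2.2 Rhombic growth

Label sites by $(i,j)\in\mathbb Z^2$, identify $(i,j)$ with $(i+N,j-N)$, and call $i+j$ the row. The bottom discs are the sites $(i,-i)$, and $g_i$ is the distance from $(i-1,1-i)$ to $(i,-i)$. With indices modulo $N$, put
$$a_i=\arccos(g_i/2)\in(\pi/6,\pi/3],\qquad b_{1-i}=\pi-a_i ,$$
and let $u_i,v_j$ be the unit vectors with polar angles $a_i,b_j$. In the *reference packing*, site $(i,j)$ is reached from $(i-1,j)$ by the bond $u_i$ and from $(i,j-1)$ by the bond $v_j$. These two sites are its *supports*.

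Face $(i,j)$ has top $(i,j)$, bottom $(i-1,j-1)$, and the two supports of $(i,j)$ as its side discs. It is a rhombus with bottom angle
$$\gamma_{ij}=b_j-a_i\in[\pi/3,2\pi/3).$$
It is *tight* if $\gamma_{ij}=\pi/3$, that is, if both $a_i$ and $b_j$ come from contacts. The faces with a given $i$, or with a given $j$, form a *ribbon*.

We add row $-1$ as fictitious discs. No falling disc can reach them or the base. The initial surface is then a zigzag chain of bonds.

**Lemma 1.** *For $\rho,\omega>0$ there is $\delta>0$, independent of $N$, with the following property. Suppose that all deposited centres lie on or below a periodic chain of centres $C_k$, running from left to right. Suppose that its bonds have lengths within $\delta$ of $1$ and inclinations in $[\pi/6+\rho,\pi/3+\delta]$, and that all radii, including that of the falling disc, are within $\delta$ of $1/2$. Release the disc between the verticals through two consecutive peaks. Let $O$ be the valley between them, with left and right neighbours $A$ and $B$.*

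*Then the disc stops within $\omega$ of the notch $Q=A+B-O$. It touches $B$ unless it touches the next vertex $B'$. The latter is possible only if $BB'$ ascends and the angle $B'BQ$ is within $\omega$ of $\pi/3$. The mirror statement holds for $A$.*

*Proof.* A convex quadrilateral has an angle of at least $\pi/2$. Hence two segments of length at most $1+O(\delta)$ cannot cross if their ends are mutually at least $1-O(\delta)$ apart. It follows that the moving centre $P$ stays above the chain and touches only discs of the chain, from the upper side.

We argue by compactness. Consider the limit $\delta=0$, in which $P$ is at distance at least $1$ from every vertex. We claim the following, together with its mirror image.

$(*)$ If $|P-C_l|=1$ and $x(P)\le x(C_l)$, then $C_{l-1}$ is lower than $C_l$. Moreover, if $Q$ is the notch of the nearest valley to the left of $C_l$, then $x(P)\ge x(Q)$, with equality only for $P=Q$.

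The segment $C_lP$ makes an angle of at least $\pi/3$ with $C_lC_{l-1}$. If $C_{l-1}$ were higher, this would force $x(P)>x(C_l)$, which proves the first assertion. For the second, let $A,O,B$ be the vertices at that valley.

- If $C_l=B$, the open arc from $Q$ to $O$ of the unit circle about $B$ is at distance less than $1$ from $A$. So $P$ lies on the arc from the top of this circle to $Q$.
- If $C_l$ is further right, then $x(P)\ge x(C_l)-1\ge x(B)-\frac12\ge x(Q)$. Equality forces $P=B+(-\frac12,\frac{\sqrt3}2)=Q$.

This proves $(*)$.

A disc at rest touches some $C_k$ and $C_l$ with $x(C_k)\le x(P)\le x(C_l)$. If $k=l$, then $(*)$ shows that it is directly above a peak. If $k<l$, there is a valley between them, and the two versions of $(*)$ force $P$ to be a notch.

Statement $(*)$ also shows that a disc on the vertical through a peak can touch only that peak. By compactness this remains true for small $\delta$. Rolling on a peak carries a disc away from its vertical, so these verticals are never reached. The disc therefore stops near the notch $Q$ between them.

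Finally, in the limit the only vertices that can be at distance $1$ from $Q$ are $A$, $B$ and their outer neighbours. The neighbour $B'$ is at distance $1$ only if $BB'$ ascends and $\angle B'BQ=\pi/3$. The disc needs a support on each side, and the last assertion follows. ∎

As long as Lemma 1 applies, each disc fills a site whose supports are already filled, and $O$ is replaced by the new centre in the surface chain. We record three consequences.

1. A bond between radii $r,r'$ has length $r+r'+e$ with a *stretch* $e\ge0$. The stretch can be positive only for a lower bond of a nearly tight face, when the second side disc of that face comes to rest against the first.
2. The site is determined by the past and the abscissa, and not by the radius of the new disc. Hence the radii at distinct sites are independent and have the original law.
3. The surface has $N$ ascending and $N$ descending bonds per period, so its rows differ by at most $N$. Among the first $m$ drops, each class $(i\bmod N,\ j\bmod N)$ therefore occurs $m/N^2+O(1)$ times.

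### 2.3 Linear response

Let the bond lengths of a face change by small amounts $\lambda$, and let $\Delta$ denote the upper bond minus the lower bond of the same family. Linearising the closure of the quadrilateral and projecting on $v$ and $u$ gives
$$\Delta a=\frac{\Delta\lambda_v-\Delta\lambda_u\cos\gamma}{\sin\gamma},\qquad \Delta b=-\frac{\Delta\lambda_u-\Delta\lambda_v\cos\gamma}{\sin\gamma}. \tag{1}$$
Thus a change $\varepsilon$ of the radius at $(i,j)$ turns the later bonds of just four ribbons:
$$\begin{aligned}
\delta a_i&=\varepsilon\big(\tan\tfrac{\gamma_{ij}}2+\cot\tfrac{\gamma_{i,j+1}}2\big),&
\delta a_{i+1}&=-\varepsilon\big(\cot\tfrac{\gamma_{i+1,j}}2+\tan\tfrac{\gamma_{i+1,j+1}}2\big),\\
\delta b_j&=-\varepsilon\big(\tan\tfrac{\gamma_{ij}}2+\cot\tfrac{\gamma_{i+1,j}}2\big),&
\delta b_{j+1}&=\varepsilon\big(\cot\tfrac{\gamma_{i,j+1}}2+\tan\tfrac{\gamma_{i+1,j+1}}2\big).
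\end{aligned}\tag{2}$$

A stretch $e$ of the $v$-bond into $(i,j)$ requires face $(i+1,j)$ to be nearly tight. By (1) it gives
$$\delta a_i=\frac e{\sin\gamma_{ij}},\qquad \delta a_{i+1}=-\frac e{\sin\gamma_{i+1,j}},\qquad \delta b_j=-\frac{e\sin(a_{i+1}-a_i)}{\sin\gamma_{ij}\sin\gamma_{i+1,j}}. \tag{3}$$
On the unrolled lattice this stretch moves only the sites $(i',j')$ with $i'\ge i$ and $j'\ge j$. Their vertical displacements are
$$\cos a_i\,\delta a_i\quad(i'=i),\qquad\qquad \cos b_j\,\delta b_j\quad(i'>i). \tag{4}$$
Stretches of $u$-bonds are treated by reflection, and we do not mention them separately.

## 3 Bottom layers with contacts

### 3.1 Decrease of the packing fraction

**Theorem 1.** *If the bottom layer has a contact and $H\ge2N$, then*
$$\limsup_{\sigma\downarrow0}\frac{f(\sigma,H)-f(0,H)}{\sigma}<0 .$$
*For an $\eta$-layer with $k$ contacts, no two of them consecutive, the left side is at most $-c\,(k/N)\sqrt H$.*

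The first statement includes the close-packed row. The second shows that the decrease is a bulk effect when contacts have positive density.

*Proof.* Once the surface is above height $H+1$, no further disc can enter the slab, so only finitely many drops matter. By repeated use of Lemma 1, their positions tend uniformly to the reference positions as $\sigma\to0$. The stretches tend uniformly to zero and occur only at tight faces.

*Stretches lower the covered area.* Only sites of reference height at most $H+\frac12$ can meet the slab. The covered area $S$ is a sum of areas of circular segments, so it is a $C^1$ function of the radii and stretches at these sites.

If a site has reference height exactly $H+\frac12$, set its stretches to zero. This lowers that disc and moves no other relevant disc, so it can only increase $S$. Let $\bar e$ be the sum of the remaining stretches $e_\beta$. Then
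$$S-S_0\le\Lambda_0-\sum_\beta W_\beta e_\beta+o(\sigma+\bar e). \tag{5}$$
Here $\Lambda_0$ is a linear form in the $\varepsilon$'s, so $E\Lambda_0=0$. The weight $W_\beta$ is the sum, over sites, of the chord cut by the line $y=H$ times the vertical displacement (4) per unit stretch.

At a tight face we have $a_{i+1}=\pi/3\ge a_i$, so both displacements in (4) are nonnegative, and the first is positive. The sites $(i,j')$ with $j'\ge j$ start below $H+\frac12$ and rise in steps of at most $\sqrt3/2$. One of them therefore has a chord of positive length. Hence every $W_\beta$ is positive.

Let $n$ be the largest multiple of $N$ not exceeding $H/2$, so that $n\ge H/4$. Let $W_*$ be the least weight among the bonds leading into rows $1,\dots,n$.

Under the second hypothesis of the theorem, $a_{i+1}-a_i\ge c$, so the second displacement in (4) is at least $ce$. For a stretch in these rows, at least $cH$ of the lines $\{(i',j'):i'>i\}$, $j'\ge j$, start below height $H$. Each such line contains a centre within $\sqrt3/4$ of $y=H$, whose chord is at least $1/2$. In this case, therefore, $W_*\ge cH$.

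*Stretches are unavoidable.* For each contact $i$, take the tight face $(i,j)$ with $j=n+1-i$. Its side discs lie in row $n$. Let $G_i\ge0$ be the gap between them. In terms of the two lower bonds of the face, to first order,
$$G_i=\tfrac{\sqrt3}2(\delta b-\delta a)+\tfrac12(\lambda_u+\lambda_v)-\varepsilon_{\rm left}-\varepsilon_{\rm right}.$$
Summing (1) along the two ribbons gives
$$0\le G_i\le\Lambda_i+C{\sum_\beta}' e_\beta+o(\sigma+\bar e). \tag{6}$$
Here $\Lambda_i$ is a linear form in the $\varepsilon$'s. The primed sum runs over the bonds of these two ribbons that lead into rows at most $n$. A bond occurs in at most four of the $k$ primed sums.

Consider the sites $(i,j')$ in rows $1,\dots,n-1$ with $j'\not\equiv j-1\pmod N$. There are $n-n/N\ge n/2$ of them. By (2), each enters $\delta a$ with coefficient at least $2/\sqrt3$ and enters $\delta b$ with a nonpositive coefficient. Its coefficient in $\Lambda_i$ is thus at most $-1$, and $E\Lambda_i^2\ge n\sigma^2/2$.

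By independence, $E\Lambda_i^4\le(3+K^2)(E\Lambda_i^2)^2$. Hölder's inequality then bounds the negative part:
$$E\Lambda_i^-=\tfrac12E|\Lambda_i|\ge\frac{(E\Lambda_i^2)^{3/2}}{2(E\Lambda_i^4)^{1/2}}\ge c\,\sigma\sqrt n .$$

Sum (6) over the contacts and insert the result in (5). Since all weights are positive, half of $\sum W_\beta e_\beta$ absorbs the terms $o(\bar e)$. We obtain
$$E S-S_0\le-c\,W_*\,k\,\sigma\sqrt n+o(\sigma).$$
Division by $LH\le\sqrt3NH$ proves both statements. ∎

### 3.2 Flat base

On a flat base the protocol makes contacts by itself, since a disc that rolls off another lands next to it.

**Corollary.** *Let all discs be dropped on a flat base, with $2<L<1+\sqrt3$ and $H\ge4$. Then $\limsup_{\sigma\downarrow0}[f(\sigma,H)-f(0,H)]/\sigma<0$.*

*Proof.* Let $X$, uniform on $[0,L/2]$, be the distance between the first two abscissas. The first two discs form a bottom layer whose spacings are within $O(\sigma)$ of $\max(X,1)$ and $L-\max(X,1)$. Both are less than $\sqrt3$. We treat the positions and radii of these two discs as further smooth parameters.

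Suppose $X\le1-\sigma^{2/3}$, an event whose probability tends to $2/L$. The second disc rolls off the first and lands at horizontal distance $r_1+r_2$ or $2\sqrt{r_1r_2}$. Both equal $1+\varepsilon_1+\varepsilon_2+O(\sigma^2)$. The new parameters only add independent centred terms to $\Lambda_0$ and $\Lambda_i$. The proof of Theorem 1 therefore gives a mean decrease of order at least $\sigma$.

Suppose $X\ge1+\sigma^{2/3}$. Without stretches all displacements are $O(\sigma)$, while the lateral gaps are at least of order $\sigma^{2/3}$. A stretch would move a disc away from its lateral neighbour, so no lateral contact occurs. The change of $S$ is then a centred linear form plus $o(\sigma)$, uniformly in $X$.

The remaining case has probability $O(\sigma^{2/3})$. Expansion (5) about the touching layer bounds the increase of $S$ by $O(\sigma^{2/3})$, so this case contributes at most $O(\sigma^{4/3})$. ∎

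## 4 Deep packings

We now let $H\to\infty$ with $\sigma=s/\sqrt H$. Put
$$Y=\sum_{i=1}^N\sin a_i=\sum_{j=1}^N\sin b_j .$$
The two sums agree by periodicity, and $Y/N$ is the mean spacing of the rows. With $Y_0$ the value for the bottom layer,
$$f_0=\lim_{H\to\infty}f(0,H)=\frac{\pi N^2}{4LY_0}.$$

### 4.1 Second-order response

Give one site $(i,j)$ the radius $\frac12+\varepsilon$ in an otherwise mono-disperse rhombic packing, keeping all bonds tangent. Only the four faces around this site cease to be rhombi. The angles $\theta=(a,b)$ far above it change by $\varepsilon p+\varepsilon^2q+O(\varepsilon^3)$, where $p$ is given by (2) and $q$ has the same four possibly nonzero components. Let $p^Y,q^Y$ be the corresponding coefficients for $Y$.

**Lemma 2.** *If all $a_i\in[\pi/6,\pi/3]$ and all $b_j\in[2\pi/3,5\pi/6]$, then $q^Y\le-1/(6\sqrt3)$. If $a_i=a_{i+1}=a$ and $b_j=b_{j+1}=\pi-a$, then*
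$$q^Y=-\frac4{\sin a\,\sin^22a}. \tag{7}$$

*Proof.* Put $t=\tan(\gamma_{ij}/2)$ and $t'=\cot(\gamma_{i,j+1}/2)$. Both lie in $[1/\sqrt3,\sqrt3]$.

Face $(i,j)$ is a kite. It turns the $u$-bond through an angle $\varphi$ with $(1+\varepsilon)\sin(\gamma_{ij}/2-\varphi)=\sin(\gamma_{ij}/2)$, so
$$\varphi=t\varepsilon-t(1+t^2/2)\varepsilon^2+O(\varepsilon^3).$$
Face $(i,j+1)$ is a kite symmetric about the line through its side discs. It turns the $u$-bond further by
$$2\arctan\Big(\frac{\varepsilon}{2+\varepsilon}\cot\frac{\gamma_{i,j+1}-\varphi}2\Big).$$
Adding the two rotations gives
$$\delta a_i=(t+t')\,\varepsilon-\tfrac12(t+t')(1+t^2-tt')\,\varepsilon^2+O(\varepsilon^3).$$

Let $T=\delta u_i+\delta u_{i+1}=\delta v_j+\delta v_{j+1}$ be the displacement of site $(i+1,j+1)$. Its vertical component is $\delta Y$. With $d=a_{i+1}-a_i$,
$$T\cdot u_{i+1}=\cos(d-\delta a_i)-\cos d+\cos\delta a_{i+1}-1 .$$
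If $p'$ is the coefficient of $\delta a_{i+1}$ in (2), the coefficient of $\varepsilon^2$ here is
$$-\tfrac12\sin d\,(t+t')(1+t^2-tt')-\tfrac12\cos d\,(t+t')^2-\tfrac12p'^2. \tag{8}$$

We have $1+t^2\le\sqrt3(t+t')$ and $2tt'\le\sqrt3(t+t')$. Hence $|1+t^2-tt'|\le\sqrt3(t+t')-tt'$. Since $|d|\le\pi/6$, expression (8) is at most
$$-\tfrac14tt'(t+t')\le-\frac1{6\sqrt3}.$$
By reflection, the same bound holds for $T\cdot v_{j+1}$. The upward unit vector is
$$\frac{|\cos b_{j+1}|\,u_{i+1}+\cos a_{i+1}\,v_{j+1}}{\sin\gamma_{i+1,j+1}},$$
and both coefficients are at least $1/2$. This proves the inequality.

In the uniform case $d=0$ and $t+t'=|p'|=2/\sin2a$. Then (8) equals $-4/\sin^22a$, and the second-order part of $T$ is vertical. This gives (7). ∎

### 4.2 Diffusion of the angles

From now on the layer is an $\eta$-layer with at most one contact, and $s^2\log N\le c_0$ for a small constant $c_0=c_0(\eta,K)$. A term $o(1)$ tends to zero as $H\to\infty$ with the layer fixed, uniformly in $s$, and in every $L^p$ if it is random.

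After $m$ drops, fill the empty sites with fictitious discs of unit diameter, each tangent to its two supports, ignoring overlaps. Each ribbon becomes rhombic within $O(N)$ faces of the surface. Let $\theta_m$ be the vector of the $2N$ limiting angles, and $Y_m$ the corresponding value of $Y$. If there is a contact, let $Z_m=b-a-\pi/3$ for its two ribbons. Thus $Z_0=0$.

Let $w$ be the response (3) to a unit stretch. Choose $\delta_1=\delta_1(\eta)$ so small that the following hold whenever $|\theta-\theta_0|_\infty\le\delta_1$:

- the inclinations satisfy the hypothesis of Lemma 1 with room to spare;
- lateral contacts are possible only at the tight faces;
- $q^Y\le-1/12$;
- $w^Z\ge c$.

The last condition can be met because at $\theta_0$ formula (3) gives
$$w^Z=\frac2{\sqrt3}\,\frac{\sin a_i}{\sin(\pi/3+a_i)},\qquad w^Y=\frac1{\sqrt3}\,\frac{\sin(\pi/3-a_i)}{\sin(\pi/3+a_i)}. \tag{9}$$
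Let $\tau$ be the first $m$ with $|\theta_m-\theta_0|_\infty>\delta_1$. We freeze all processes at $\tau$.

**Lemma 3.** *Let $\sigma$ be small and $m<\tau$. Then Lemma 1 applies to the next drop, its stretch is $e=O_N(\sigma)$, and*
$$\theta_{m+1}-\theta_m=\Delta M+\sigma^2q+e\,w+O_N(\sigma^3+\sigma e),\qquad \Delta M=\varepsilon p+O_N(\sigma^2). \tag{10}$$
*Here $p,q,w$ are evaluated at $\theta_m$ and at the site of the drop, and $\Delta M$ has mean zero given the past and the site. The same expansion holds for $Y$. Moreover $Z_{m+1}\ge-O_N(\sigma)$, and $|Z_{m+1}|=O_N(\sigma)$ if $e>0$.*

*Proof.* We use induction. If the earlier stretches are $O_N(\sigma)$, the surface bonds differ by $O_N(\sigma)$ from unit bonds with the angles $\theta_m$. So Lemma 1 applies.

The increment is a smooth function of the surface data, $\varepsilon$ and $e$, and it vanishes at $\varepsilon=e=0$. For a surface with unit bonds and equal radii, it is the response computed in §2.3 and §4.1. Taylor's formula gives (10) once $e=O_N(\sigma)$ is known. We must prove this last bound with a constant that does not grow in the induction.

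Tight faces occur once every $N$ rows. The top of each is filled before either side disc of the next one arrives. So when the second side disc of a tight face arrives, no earlier stretched bond remains on the surface.

Let $G\ge0$ be the resulting gap between the two side discs. The two upper bonds of this face, and all later bonds of its two ribbons in the fictitious continuation, have lengths $1+O(\sigma)$. Therefore, just after this arrival,
$$2\sin(\pi/6+Z/2)=1+G+O_N(\sigma),$$
with a constant independent of the stretches. Hence $Z\ge-O_N(\sigma)$. If $e>0$, then $G=0$ and $|Z|=O_N(\sigma)$.

There are $O(N^2)$ drops between two such arrivals, and each changes $Z$ by $O_N(\sigma)$. So $Z\ge-O_N(\sigma)$ at all times. Finally, Lemma 1 makes $e$ small enough that the arrival raises $Z$ by at least $ce-O_N(\sigma)$. Comparing $Z$ before and after the arrival gives $e=O_N(\sigma)$. ∎

We follow the process for $m_*=\lceil3NH\rceil$ drops. For a given angle, $p$ and $q$ are nonzero at no more than $6H+O(N)$ of these drops. The drift of each angle is thus at most $Cs^2+o(1)$. Azuma's inequality bounds the martingale parts:
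$$P\Big(\max_{m\le m_*}|M_m|_\infty>\lambda\Big)\le4N\exp\Big(-\frac{\lambda^2}{Cs^2+o(1)}\Big). \tag{11}$$

Let $\ell_m$ be the total contribution of the stretches to $Z_m$, including the remainders $O_N(\sigma e)$. It is nondecreasing, it is at least $c\sum e$, and
$$Z_m=M^Z_m+\ell_m+O(s^2)+o(1).$$
By Lemma 3, $Z$ never falls below $-o(1)$, and $\ell$ increases only at steps ending with $Z=o(1)$. Apply the first fact at every $k\le m$, and the second at the last increase of $\ell$. This gives the reflection formula
$$\ell_m=\max_{k\le m}(-M^Z_k)+O(s^2)+o(1). \tag{12}$$
Consequently
$$D:=\max_{m\le m_*}|\theta_m-\theta_0|_\infty\le C\big(\max_m|M_m|_\infty+s^2\big)+o(1). \tag{13}$$
For small $c_0$, (11) and (13) yield
$$P(\tau\le m_*)\le4Ne^{-c/s^2}+o(1)\le Cs^4+o(1). \tag{14}$$

It remains to express $f$ through $Y$. Suppose $\tau>m_*$. The mean heights of rows $r$ and $r+1$ differ by $Y_{rN}/N+O_N(\sigma)$. So the $m$-th disc lies at height $N^{-2}\sum_{k<m}Y_k+o(H)$. For $0\le h\le1$ define the stopping time
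$$m(h)=\min\Big\{m:\ N^{-2}\sum_{k<m}Y_k\ge hH\Big\}.$$
Since $N/2\le Y\le N$, we have $hNH\le m(h)\le2hNH+1$, and $m_*$ drops seal the slab. The number of discs in the slab is
$$m(1)+o(H)=N^2H\int_0^1\frac{dh}{Y_{m(h)}}+o(H).$$
Each disc has area $\pi/4+O(\sigma)$. On the event $\tau\le m_*$ we use only that the covered fraction and $Y_0/Y$ are bounded. By (14),
$$f(s/\sqrt H,H)=f_0\int_0^1E\,\frac{Y_0}{Y_{m(h)}}\,dh+O(s^4)+o(1). \tag{15}$$

### 4.3 Increase of the packing fraction

**Theorem 2.** *There are $c,c_0>0$, depending only on $\eta$ and $K$, such that for every $\eta$-layer without a contact and $0<s^2\le c_0/\log N$,*
$$\liminf_{H\to\infty}f(s/\sqrt H,H)\ge(1+cs^2)\,f_0 .$$

Thus a poly-dispersity that tends to zero raises the packing fraction by a fixed amount. The layer may be arbitrarily wide and irregular.

*Proof.* There are no stretches before $\tau$. Optional stopping in (10), with $q^Y\le-1/12$ and (14), gives
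$$EY_{m(h)}\le Y_0-\tfrac1{12}\sigma^2E\big(m(h)\wedge\tau\big)+o(1)\le Y_0-c\,hNs^2+o(1).$$
By Jensen's inequality,
$$E\,\frac{Y_0}{Y_{m(h)}}\ge\frac{Y_0}{EY_{m(h)}}\ge1+c\,hs^2-o(1).$$
Insert this in (15). Since $f_0\ge\pi/(4\sqrt3)$, the term $O(s^4)$ is absorbed when $c_0$ is small. ∎

### 4.4 The minimum

Fix $a\in(\pi/6,\pi/3)$ and $\chi\in\{0,1\}$. Consider the layer with $N-\chi$ spacings equal to $2\cos a$ and $\chi$ contacts. Define
$$\kappa_1=\frac43\sqrt{\frac2\pi}\;\frac{\sin(\pi/3-a)}{\sin^{5/2}a\;\sin(\pi/3+a)},\qquad \kappa_2=\frac2{\sin^3a\,\sin^22a}.$$

**Theorem 3.** *For every $\zeta_0>0$,*
$$\lim_{N\to\infty}\ \limsup_{H\to\infty}\ \sup_{0\le\zeta\le\zeta_0}\left|N^2\Big(\frac{f\big(\zeta/(N\sqrt H),H\big)}{f_0}-1\Big)-\big(\kappa_2\zeta^2-\chi\kappa_1\zeta\big)\right|=0 .$$

Take $\chi=1$ and $\zeta_0>\kappa_1/\kappa_2$, with $N$ large and then $H$ large. On this range of $\sigma$ the packing fraction falls below its mono-disperse value and later rises above it. The position and the relative depth of the minimum are asymptotically
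$$\sigma_{\min}\sim\frac{\kappa_1}{2\kappa_2N\sqrt H},\qquad 1-\frac{f_{\min}}{f_0}\sim\frac{\kappa_1^2}{4\kappa_2N^2}.$$
For the square arrangement $a=\pi/4$, the constants are $\kappa_1\approx0.68$ and $\kappa_2=4\sqrt2$.

*Proof.* It suffices to prove convergence along sequences $N\to\infty$, $\zeta_N\to\zeta$, with $H$ growing so fast that the terms $o(1)$ of §4.2 are negligible compared with $N^{-4}$. Here $s=\zeta_N/N$.

By (11), (13) and (14), $D\to0$ in probability and $P(\tau\le m_*)=O(N^{-4})$. Hence $Y_m/N\to\sin a$ uniformly in $m$, in probability. It follows that
$$N\sigma^2m(h)\to\frac{\zeta^2h}{\sin a}, \tag{16}$$
in probability and boundedly.

*The drift.* All but a fraction $O(1/N)$ of the sites are not adjacent to a ribbon of the contact. For these sites $q^Y$ tends to the value (7). By (16), $N$ times the mean drift of $Y$ up to time $m(h)$ tends to
$$-\frac{4\zeta^2h}{\sin^2a\,\sin^22a}. \tag{17}$$

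*The stretches, for $\chi=1$.* The coefficient $p^Z$ vanishes unless the site is adjacent to one of the two ribbons of the contact. Up to a relative error $O(1/N)$, there are four such sites per row, each adjacent to only one of the two ribbons. The relevant face angles tend to $2\pi/3-a$, so (2) gives $|p^Z|\to2/\sin(\pi/3+a)$. By (16), the predictable quadratic variation of $NM^Z_{m(h)}$ tends in probability to $vh$, where
$$v=\frac{16\zeta^2}{\sin a\,\sin^2(\pi/3+a)}.$$

We use the martingale functional central limit theorem [10, Theorem 7.1.4]. It states that martingales starting at zero, with uniformly vanishing jumps and with predictable quadratic variation tending in probability to $vh$, converge in law to a Brownian motion of variance $v$ per unit time. The jumps here are $O(N\sigma)+O_N(\sigma^2)$, so it applies.

The maxima of $N|M^Z|$ are bounded in $L^2$ by Doob's inequality. The mean maximum of the limiting Brownian motion up to time $h$ is $\sqrt{2vh/\pi}$. So (12) gives
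$$N\,E\ell_{m(h)}\to\sqrt{2vh/\pi}.$$
By (9), the ratio $w^Y/w^Z$ tends to $\sin(\pi/3-a)/(2\sin a)$ for both kinds of stretch. Combining this with (17), and using optional stopping for the martingale part, we find
$$N\,E\big(Y_{m(h)}-Y_0\big)\to2\chi\sqrt{\frac2\pi}\,\frac{\sin(\pi/3-a)\,\zeta\sqrt h}{\sin^{3/2}a\,\sin(\pi/3+a)}-\frac{4\zeta^2h}{\sin^2a\,\sin^22a}. \tag{18}$$
The left side is bounded uniformly in $h$.

*The packing fraction.* The martingale part of $Y$ has variance at most $C\sigma^2m_*=O(1/N)$. The other parts are $O(1/N)$ in $L^2$. Thus $E(Y_{m(h)}-Y_0)^2=O(1/N)$, and
$$E\,\frac{Y_0}{Y_{m(h)}}=1-\frac{E(Y_{m(h)}-Y_0)}{Y_0}+O(N^{-3}).$$
Insert this and (18) in (15), use $Y_0/N\to\sin a$, and integrate over $h$. The result is $\kappa_2\zeta^2-\chi\kappa_1\zeta$. ∎

## 5 Concluding remarks

We have shown that weak poly-dispersity acts on a rhombic drop-and-roll packing in two opposite ways. A lateral contact can only push a disc upwards, so size fluctuations of either sign loosen the packing, at order $\sigma\sqrt H$. The diffusion of the bond angles compacts the packing on average, at order $\sigma^2H$. The decrease asked about in [1] therefore holds for the layers with a contact considered here, and it fails in deep packings on layers without one. The competition between the two effects produces a minimum. The constants in Theorem 3 do not involve the shape of the size distribution, which agrees with the approximate independence reported in [1].

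The results do not settle the setting simulated in [1]. A wide flat base produces spacings larger than $\sqrt3$ and hence defects, which simulations find to persist to great heights [11]. The minimum of Theorem 3 is shallow, and we do not claim that it is the one seen in [1], where the rise was attributed to small discs filling voids. Gaussian and log-normal radii are covered only after truncation, and we have not treated spheres or percolation. The main remaining question is whether the stretches still have a definite sign of effect once their response has passed through defects.
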